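\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE Long-Range Ising Models with Decaying Fields:\\[2mm] A Short Proof with Ordinary Contours}
\vskip.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Affonso, Bissacot, Endo and Handa proved that the Ising model on $\Z^d$, $d\geq 2$, with couplings $J|x-y|^{-\alpha}$, $\alpha>d$, and field $h^*|x|^{-\delta}$ has a phase transition at low temperature if $\delta>\min\{\alpha-d,1\}$, and also in the case of equality if $h^*$ is small. Their proof and its later simplification use multiscale contours. We give a short proof of the whole theorem using only the connected contours of the nearest-neighbor model. Given a family of such contours, either erasing it gains a fixed fraction of its surface energy, or a pair of sites chosen at random across it has a good chance of revealing one more contour. This alternative gives a linear inequality for contour probabilities, which implies the Peierls bound. The proof works for all $\beta\geq 4J^{-1}\log(30d)$, uniformly in $\alpha$.
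\end{abstract}

\section{Introduction}

Peierls' argument \cite{Pei} rests on two facts: erasing a contour lowers the energy in proportion to its size, and there are only exponentially many contours of a given size around a site. For interactions of infinite range it is hard to have both at once. We study this difficulty for the ferromagnet with formal Hamiltonian
\begin{equation}\label{formal}
H=-\sum_{\{x,y\}\subset\Z^d}J_{xy}\sigma_x\sigma_y-\sum_{x\in\Z^d}h_x\sigma_x,
\qquad J_{xy}=\frac{J}{|x-y|^{\alpha}},\quad \alpha>d.
\end{equation}

In dimension one and at zero field, the phase transition is due to Dyson \cite{Dyson} for $1<\alpha<2$ and to Fr\"ohlich and Spencer \cite{FS} for $\alpha=2$. The latter proof groups spin flips into disconnected contours by a multiscale rule. This method was developed in \cite{CFMP} and applied to decaying fields in \cite{BEEKR,ABCW}. For $d\geq2$, Ginibre, Grossmann and Ruelle \cite{GGR} used ordinary contours to treat small long-range perturbations of the nearest-neighbor model with $\alpha>d+1$, and Park \cite{Park} extended Pirogov--Sinai theory to $\alpha>3d+1$.

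At zero field and for $d\geq 2$, correlation inequalities reduce the question to the nearest-neighbor model. This reduction is not available for a field $h_x=h^*|x|^{-\delta}$. Decaying fields were studied for nearest-neighbor couplings in \cite{BC,BCCP}, where the critical exponent is $\delta=1$. Affonso, Bissacot, Endo and Handa \cite{ABEH} constructed multidimensional Fr\"ohlich--Spencer contours and proved the phase transition for \eqref{formal} when
\begin{equation}\label{s}
\delta>s:=\min\{\alpha-d,1\},\qquad\text{or}\qquad \delta=s\ \text{ and $h^*$ is small}.
\end{equation}
Affonso, Bissacot and Maia \cite{ABM} simplified these contours, and with them Affonso, Bissacot, Faria and Welsch \cite{ABFW} obtained the region \eqref{s} for all Potts models. This is the simplest earlier proof that we know, and the same contours are used in the recent works \cite{ABMRW,EWZZ}. It requires a multiscale partition of the incorrect points, a multiscale count of the resulting contours, and geometric estimates on the interaction between them.

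The proof given here needs none of these three steps. To describe it, let $\Gamma$ be a family of ordinary contours of a configuration, and let $V$ be the set of spins that must be flipped to erase $\Gamma$. If there were no other contours, the flip would lower the interaction energy by twice the \emph{surface energy}
\begin{equation}\label{F}
F_V:=\sum_{x\in V,\ y\notin V}J_{xy}.
\end{equation}
The actual gain is smaller, because of the pairs $x\in V$, $y\notin V$ with $\sigma_x=\sigma_y$. If these pairs carry at most a quarter of $F_V$, the flip still gains enough. Otherwise, a pair drawn with probability $J_{xy}/F_V$ has equal spins with probability at least $1/4$, and then a further contour surrounds $x$ or $y$. Locating this contour thus costs only a constant factor, however far away it is. So the probability of $\Gamma$ is bounded by a Peierls weight plus a sum over families with one more contour. For the largest ratio $M$ between the probability of a family and its Peierls weight, this reads
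\[
M\leq 1+\tfrac12M .
\]

Several ingredients come from earlier work. The remark that equal spins across a contour force the presence of another contour is used in the deterministic energy bounds of \cite{CFMP,ABEH}. Bounding contour correlation functions in a weighted supremum norm is the Kirkwood--Salsburg method, applied to contours by Minlos and Sinai \cite{MS}. Drawing a pair in proportion to its coupling was suggested by probabilistic ways of counting cuts, namely Karger's contraction algorithm \cite{KS} and the work of Easo, Severo and Tassion \cite{EST}. The comparison of the field with $F_V$ (Lemma \ref{field}) and the truncation of the field are taken from \cite{ABEH} and proved again here. The new step is Proposition \ref{peierls}. The only result we quote is the isoperimetric inequality of $\Z^d$.

Section 2 fixes the notation. Section 3 recalls the ordinary contours and their entropy bound. The theorem is stated and proved in Section 4, and Section 5 discusses the scope of the argument.

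\section{Definitions and notations}

\subsection{The model}

Throughout, $d\geq2$, $\alpha>d$ and $J>0$. We write $|x|$ for the $\ell^1$ norm, and $\Lambda\Subset\Z^d$ means that $\Lambda$ is finite. The couplings are $J_{xy}=J|x-y|^{-\alpha}$ for $x\neq y$. For $\omega\in\Omega:=\{-1,+1\}^{\Z^d}$, let $\Omega^\omega_\Lambda$ consist of the configurations equal to $\omega$ outside $\Lambda$. Given a real field $\mathbf g=(g_x)_{x\in\Z^d}$, the energy of $\sigma\in\Omega^\omega_\Lambda$ is
\begin{equation}\label{H}
H^\omega_{\Lambda,\mathbf g}(\sigma)=-\sum_{\{x,y\}\subset\Lambda}J_{xy}\sigma_x\sigma_y-\sum_{x\in\Lambda,\ y\notin\Lambda}J_{xy}\sigma_x\omega_y-\sum_{x\in\Lambda}g_x\sigma_x .
\end{equation}
The finite volume Gibbs measure $\mu^\omega_{\beta,\mathbf g,\Lambda}$ is the probability on $\Omega^\omega_\Lambda$ proportional to $e^{-\beta H^\omega_{\Lambda,\mathbf g}}$. The superscripts $\pm$ stand for $\omega\equiv\pm1$. The \emph{decaying field} $\mathbf h$, with parameters $h^*,\delta>0$, is
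\begin{equation}\label{h}
h_0=h^*,\qquad h_x=h^*|x|^{-\delta}\quad(x\neq0).
\end{equation}
Let $\mathcal G_\beta$ be the closed convex hull of the weak limits of the measures $\mu^\omega_{\beta,\mathbf h,\Lambda}$ along sequences $\Lambda\nearrow\Z^d$. There is a \emph{phase transition} at $\beta$ if $|\mathcal G_\beta|>1$.

\subsection{Boundaries}

An \emph{edge} is a pair of nearest neighbors. The \emph{edge boundary} $\partial V$ of $V\Subset\Z^d$ is the set of edges with exactly one endpoint in $V$. It respects symmetric differences:
\begin{equation}\label{xor}
\partial(V\triangle W)=\partial V\,\triangle\,\partial W.
\end{equation}
A finite set with empty boundary is empty, so by \eqref{xor} a finite set is determined by its boundary. The surface energy \eqref{F} is finite because $\alpha>d$, and
\begin{equation}\label{iso}
F_V\geq J|\partial V|,\qquad |\partial V|\geq|V|^{1-\frac1d}.
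\end{equation}
The first inequality keeps only the nearest-neighbor terms of $F_V$. The second is the isoperimetric inequality \cite{LW}. From now on, $\Lambda$ is a box $\{-N,\dots,N\}^d$.

\section{Contours}

This section is classical (see for instance \cite{FV}) and does not involve the long-range couplings. We include the proofs for completeness.

\subsection{The definition}

Two edges are \emph{adjacent} if they are sides of a common unit square of $\Z^d$. Each edge is adjacent to fewer than $6d$ others. Connectedness of sets of edges refers to this relation.

\begin{definition}
A \emph{contour} is a nonempty connected set of edges $\gamma$ that is the boundary of a finite set $\I(\gamma)$. It \emph{surrounds} the sites of $\I(\gamma)$, and it lies \emph{in $\Lambda$} if $\I(\gamma)\subset\Lambda$. A \emph{family} is a set $\Gamma$ of contours in $\Lambda$, no two of which share an edge. We write $V(\Gamma)\subset\Lambda$ for the set of sites surrounded by an odd number of contours of $\Gamma$.
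\end{definition}

By \eqref{xor}, every family satisfies
\begin{equation}\label{bdry}
\partial V(\Gamma)=\bigcup_{\gamma\in\Gamma}\gamma .
\end{equation}
For $\sigma\in\Omega^-_\Lambda$, let $\Gamma(\sigma)$ be the set of connected components of $\partial\{x:\sigma_x=+1\}$.

\begin{lemma}\label{parity}
For every $\sigma\in\Omega_\Lambda^-$, the set $\Gamma(\sigma)$ is a family, and $\sigma_x=+1$ if and only if an odd number of contours of $\Gamma(\sigma)$ surround $x$.
\end{lemma}

\begin{proof}
Let $A=\{x:\sigma_x=+1\}$ and $\gamma\in\Gamma(\sigma)$. A unit square has an even number of sides in $\partial A$, all in the same component, so it has an even number of sides in $\gamma$. Any closed lattice path can be reduced to a point by exchanging consecutive perpendicular steps and deleting backtracks. Hence it uses edges of $\gamma$ an even number of times.

Fix $z\notin\Lambda$, and let $I$ be the set of sites reached from $z$ by paths that use edges of $\gamma$ an odd number of times. The edges with exactly one endpoint in $I$ are then those of $\gamma$. Since $d\geq2$, the set $\Lambda^c$ is connected, and it contains no edge of $\gamma$. Thus $I\subset\Lambda$, and $\gamma$ is a contour in $\Lambda$. Finally, $A$ and $V(\Gamma(\sigma))$ have the same boundary by \eqref{bdry}, so they are equal.
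\end{proof}

\subsection{Entropy Bounds}

Define
\begin{equation}\label{w}
\beta_c:=\frac{4\log(30d)}{J},\qquad w(\gamma):=e^{-\beta J|\gamma|/2},\qquad w(\Gamma):=\prod_{\gamma\in\Gamma}w(\gamma).
\end{equation}

\begin{lemma}\label{entropy}
If $\beta\geq\beta_c$, then $\displaystyle\sum_{\gamma:\,x\in\I(\gamma)}w(\gamma)\leq\frac1{16}$ for every $x\in\Z^d$.
\end{lemma}

\begin{proof}
Let $\gamma$ surround $x$ and have $n$ edges. It contains an edge $\{x+ke_1,x+(k+1)e_1\}$ with $k\geq0$, and another with $k<0$. Midpoints of adjacent edges differ by at most $1$ in each coordinate, so the first of these edges has $0\leq k<n$. Going around a spanning tree of $\gamma$, we see that $\gamma$ is the range of a walk of $2(n-1)$ adjacency steps from that edge. There are therefore at most $n(6d)^{2n}$ such contours. As $(6d)^2e^{-\beta J/2}\leq 1/25$, the sum is at most $\sum_{n\geq1}n\,25^{-n}=25/576<1/16$.
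\end{proof}

\section{Phase Transition}

The following is the main theorem of \cite{ABEH}, with explicit constants. Put $K_d:=d\,6^d(2d)^{d+1}$.

\begin{theorem}\label{main}
Let $d\geq2$ and $\beta\geq\beta_c=4J^{-1}\log(30d)$. The model \eqref{H} with the decaying field \eqref{h} has a phase transition at $\beta$ in each of the following cases:
\begin{itemize}
\item $d<\alpha<d+1$ and $\delta>\alpha-d$;
\item $d<\alpha<d+1$, $\delta=\alpha-d$ and $h^*\leq J/(4K_d)$;
\item $\alpha\geq d+1$ and $\delta>1$;
\item $\alpha\geq d+1$, $\delta=1$ and $h^*\leq J/(4K_d)$.
\end{itemize}
\end{theorem}

Call a field $\mathbf g$ \emph{dominated} if
\begin{equation}\label{dom}
\sum_{x\in V}|g_x|\leq\frac14F_V\qquad\text{for every }V\Subset\Z^d.
\end{equation}
We first prove a Peierls bound for dominated fields. We then check that $\mathbf h$ becomes dominated once it is set to zero near the origin.

The energy estimate holds for arbitrary sets. For $V\subset\Lambda$, the part of $F_V$ carried by pairs with equal spins is
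\[
X_V(\sigma):=\sum_{x\in V,\ y\notin V}J_{xy}\one_{\{\sigma_x=\sigma_y\}}.
\]

\begin{lemma}\label{energy}
If $\mathbf g$ is dominated and $V\subset\Lambda$, then $\mu^-_{\beta,\mathbf g,\Lambda}(X_V\leq F_V/4)\leq e^{-\beta F_V/2}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the bijection of $\Omega^-_\Lambda$ that flips the spins in $V$. If $X_V(\sigma)\leq F_V/4$, then
\[
H^-_{\Lambda,\mathbf g}(\sigma)-H^-_{\Lambda,\mathbf g}(\tau\sigma)
=2F_V-4X_V(\sigma)-2\sum_{x\in V}g_x\sigma_x\geq 2F_V-F_V-\frac{F_V}2=\frac{F_V}{2}.
\]
Thus $\mu^-_{\beta,\mathbf g,\Lambda}(\sigma)\leq e^{-\beta F_V/2}\mu^-_{\beta,\mathbf g,\Lambda}(\tau\sigma)$, and we sum over these $\sigma$.
\end{proof}

We come to the main step.

\begin{proposition}\label{peierls}
Let $\mathbf g$ be dominated, $\beta\geq\beta_c$ and $\mu=\mu^-_{\beta,\mathbf g,\Lambda}$. For every nonempty family $\Gamma$,
\begin{equation}\label{bound}
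\rho(\Gamma):=\mu\big(\Gamma\subset\Gamma(\sigma)\big)\leq2\,w(\Gamma).
\end{equation}
Consequently, $\mu(\sigma_0=+1)\leq1/8$.
\end{proposition}

\begin{proof}
There are finitely many nonempty families in $\Lambda$. Let $M$ be the maximum of $\rho/w$ over them, let $\Gamma$ attain it, and put $V=V(\Gamma)$. By \eqref{iso} and \eqref{bdry}, $F_V\geq J\sum_{\gamma\in\Gamma}|\gamma|>0$, so $e^{-\beta F_V/2}\leq w(\Gamma)$. We integrate the inequality
\[
1\leq\one_{\{X_V\leq F_V/4\}}+\frac{4X_V}{F_V}
\]
over the event $\{\Gamma\subset\Gamma(\sigma)\}$. By Lemma \ref{energy}, this gives
\begin{equation}\label{split}
\rho(\Gamma)\leq w(\Gamma)+4\sum_{x\in V,\ y\notin V}\frac{J_{xy}}{F_V}\ \mu\big(\Gamma\subset\Gamma(\sigma),\ \sigma_x=\sigma_y\big).
\end{equation}

Fix $x\in V$ and $y\notin V$. The number of contours of $\Gamma$ surrounding $x$ is odd, and the number surrounding $y$ is even. If $\Gamma\subset\Gamma(\sigma)$ and $\sigma_x=\sigma_y$, Lemma \ref{parity} therefore shows that some $\gamma\in\Gamma(\sigma)\setminus\Gamma$ surrounds $x$ or $y$. Let $\gamma$ range over the contours not in $\Gamma$ that surround $x$ or $y$ and for which $\Gamma\cup\{\gamma\}$ is a family. By the definition of $M$ and Lemma \ref{entropy},
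\begin{equation}\label{onemore}
\mu\big(\Gamma\subset\Gamma(\sigma),\ \sigma_x=\sigma_y\big)\leq\sum_\gamma\rho(\Gamma\cup\{\gamma\})\leq M\,w(\Gamma)\sum_\gamma w(\gamma)\leq\frac M8\,w(\Gamma).
\end{equation}
The coefficients $J_{xy}/F_V$ in \eqref{split} add up to one, and $\rho(\Gamma)=Mw(\Gamma)$. Hence $M\leq1+M/2$, which proves \eqref{bound}.

If $\sigma_0=+1$, some contour of $\Gamma(\sigma)$ surrounds the origin. By \eqref{bound} and Lemma \ref{entropy}, this has probability at most $2/16$.
\end{proof}

It remains to compare the field with the surface energy. This is the only place where the power law of the couplings is used. Recall that $s=\min\{\alpha-d,1\}$.

\begin{lemma}\label{field}
For every $V\Subset\Z^d$, we have $\displaystyle\sum_{x\in V\setminus\{0\}}|x|^{-s}\leq\frac{K_d}{J}F_V$.
\end{lemma}

\begin{proof}
Let $n=|V|\geq1$ and $r=\lceil n^{1/d}\rceil\leq2n^{1/d}$. At most $2d(3k)^{d-1}$ sites have $\ell^\infty$ norm $k\geq 1$. Separating the sites of $\ell^\infty$ norm at most $r$ from the others, and using $s\leq d-1$, we get
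\[
\sum_{x\in V\setminus\{0\}}|x|^{-s}\leq2d\,3^{d-1}\sum_{k=1}^rk^{d-1-s}+nr^{-s}\leq d\,3^dr^{d-s}\leq d\,6^dn^{1-\frac sd}.
\]
So it suffices to show that $F_V\geq J(2d)^{-d-1}n^{1-s/d}$. If $\alpha\geq d+1$, then $s=1$ and this follows from \eqref{iso}. Suppose that $\alpha<d+1$, so $s=\alpha-d$. For each $x\in V$, the cube $x+\{-r,\dots,r\}^d$ has at least $2n$ sites. At least $n$ of them lie outside $V$, and all are within distance $dr\leq2dn^{1/d}$ of $x$. Therefore
\[
F_V\geq Jn^2\big(2dn^{1/d}\big)^{-\alpha}\geq J(2d)^{-d-1}n^{1-\frac sd}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In all four cases $\delta\geq s$, and there is $R\geq1$ with $h^*R^{s-\delta}\leq J/(4K_d)$. Let $g_x=h_x\one_{\{|x|>R\}}$. Then $g_0=0$ and $|g_x|\leq J|x|^{-s}/(4K_d)$ for $x\neq0$, so $\mathbf g$ and $-\mathbf g$ are dominated by Lemma \ref{field}. The global spin flip maps $\mu^-_{\beta,-\mathbf g,\Lambda}$ to $\mu^+_{\beta,\mathbf g,\Lambda}$. Proposition \ref{peierls} thus gives, for every box $\Lambda$,
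\begin{equation}\label{gap}
\mu^-_{\beta,\mathbf g,\Lambda}(\sigma_0=+1)\leq\frac18,\qquad\mu^+_{\beta,\mathbf g,\Lambda}(\sigma_0=+1)\geq\frac78.
\end{equation}

To restore the field near the origin, consider the positive local function $f(\sigma)=\exp\big(-\beta\sum_{|x|\leq R}h_x\sigma_x\big)$. For all large boxes,
\begin{equation}\label{tilt}
\mu^\pm_{\beta,\mathbf g,\Lambda}(\sigma_0=+1)=\frac{\mu^\pm_{\beta,\mathbf h,\Lambda}\big(f\,\one_{\{\sigma_0=+1\}}\big)}{\mu^\pm_{\beta,\mathbf h,\Lambda}(f)}.
\end{equation}
By compactness, there is a sequence of boxes $\Lambda\nearrow\Z^d$ along which both $\mu^+_{\beta,\mathbf h,\Lambda}$ and $\mu^-_{\beta,\mathbf h,\Lambda}$ converge. If the two limits were equal, the two ratios in \eqref{tilt} would have the same limit, contradicting \eqref{gap}. Hence $|\mathcal G_\beta|>1$.
\end{proof}

\section{Concluding Remarks}

Lemma \ref{energy} and Proposition \ref{peierls} use only that the couplings are symmetric and nonnegative, that $\sum_yJ_{xy}<\infty$ for each $x$, and that $J_{xy}\geq J$ for nearest neighbors. Any such ferromagnet on $\Z^d$, $d\geq2$, therefore has a phase transition for $\beta\geq\beta_c$, in any field that agrees with a dominated field outside a finite set. Translation invariance and a rate of decay are not needed.

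The constant $1/4$ in \eqref{dom} can be replaced by any $\theta<1$, at the price of a larger $\beta_c$. One uses the event $X_V\leq(1-\theta)F_V/4$ in Lemma \ref{energy}, on which the flip gains at least $(1-\theta)F_V$, and the weights $w(\gamma)=e^{-(1-\theta)\beta J|\gamma|}$. If $q$ denotes the sum in Lemma \ref{entropy}, the main inequality becomes $M\leq1+8qM/(1-\theta)$, and $q\to0$ as $\beta\to\infty$.

Our argument bounds probabilities of contours. Unlike the multiscale construction, it does not bound the energy of each contour in each configuration, which is the input for the random field results of \cite{ABM} and the cluster expansion of \cite{ABMRW}. It also does not address the conjecture of \cite{ABEH} that the Gibbs measure is unique when $\delta<\min\{\alpha-d,1\}$.

\begin{thebibliography}{99}
\small

\bibitem{ABCW} L. Affonso, R. Bissacot, H. Corsini, K. Welsch. Phase transitions on 1d long-range Ising models with decaying fields: a direct proof via contours. arXiv:2412.07098.

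\bibitem{ABEH} L. Affonso, R. Bissacot, E. O. Endo, S. Handa. Long-range Ising models: contours, phase transitions and decaying fields. \emph{J. Eur. Math. Soc.} 27 (2025), 1679--1714. arXiv:2105.06103.

\bibitem{ABFW} L. Affonso, R. Bissacot, G. Faria, K. Welsch. Phase transition in long-range $q$-state models via contours. Clock and Potts models with fields. arXiv:2410.01234.

\bibitem{ABM} L. Affonso, R. Bissacot, J. Maia. Phase transitions in multidimensional long-range random field Ising models. arXiv:2307.14150.

\bibitem{ABMRW} L. Affonso, R. Bissacot, J. Maia, J. F. Rodrigues, K. Welsch. Cluster expansion and decay of correlations for multidimensional long-range Ising models. arXiv:2508.15666.

\bibitem{BCCP} R. Bissacot, M. Cassandro, L. Cioletti, E. Presutti. Phase transitions in ferromagnetic Ising models with spatially dependent magnetic fields. \emph{Comm. Math. Phys.} 337 (2015), 41--53.

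\bibitem{BC} R. Bissacot, L. Cioletti. Phase transition in ferromagnetic Ising models with non-uniform external magnetic fields. \emph{J. Stat. Phys.} 139 (2010), 769--778.

\bibitem{BEEKR} R. Bissacot, E. O. Endo, A. C. D. van Enter, B. Kimura, W. M. Ruszel. Contour methods for long-range Ising models: weakening nearest-neighbor interactions and adding decaying fields. \emph{Ann. Henri Poincar\'e} 19 (2018), 2557--2574.

\bibitem{CFMP} M. Cassandro, P. A. Ferrari, I. Merola, E. Presutti. Geometry of contours and Peierls estimates in $d=1$ Ising models with long range interactions. \emph{J. Math. Phys.} 46 (2005), 053305.

\bibitem{Dyson} F. J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12 (1969), 91--107.

\bibitem{EST} P. Easo, F. Severo, V. Tassion. Counting minimal cutsets and $p_c<1$. arXiv preprint (2024).

\bibitem{EWZZ} E. O. Endo, H. Wang, L. Zhang, L. Zhang. Phase transition in a long-range Ising model with competing interactions. arXiv:2612.03294.

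\bibitem{FV} S. Friedli, Y. Velenik. \emph{Statistical Mechanics of Lattice Systems: A Concrete Mathematical Introduction}. Cambridge University Press, 2017.

\bibitem{FS} J. Fr\"ohlich, T. Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Comm. Math. Phys.} 84 (1982), 87--101.

\bibitem{GGR} J. Ginibre, A. Grossmann, D. Ruelle. Condensation of lattice gases. \emph{Comm. Math. Phys.} 3 (1966), 187--193.

\bibitem{KS} D. R. Karger, C. Stein. A new approach to the minimum cut problem. \emph{J. ACM} 43 (1996), 601--640.

\bibitem{LW} L. H. Loomis, H. Whitney. An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{MS} R. A. Minlos, Ya. G. Sinai. The phenomenon of ``phase separation'' at low temperatures in some lattice models of a gas. I. \emph{Math. USSR-Sb.} 2 (1967), 335--395.

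\bibitem{Park} Y. M. Park. Extension of Pirogov--Sinai theory of phase transitions to infinite range interactions. I, II. \emph{Comm. Math. Phys.} 114 (1988), 187--218 and 219--241.

\bibitem{Pei} R. Peierls. On Ising's model of ferromagnetism. \emph{Proc. Cambridge Philos. Soc.} 32 (1936), 477--481.

\end{thebibliography}

\end{document}
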